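# Imprecise continuous-time Markov chains on countable state spaces with arbitrary rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erreygers and De Bock computed the lower expectation over all counting processes consistent with a rate interval. We solve the same problem for every lower rate operator on every countable state space. Rates may be unbounded and the processes may explode. The answer is a monotone limit of solutions of finite systems of differential equations. Under a tightness condition we also prove that the bound is attained, determine exactly when all consistent processes have countably additive transition probabilities, and treat functions of several time points. For the imprecise Poisson process we remove a growth hypothesis and answer the two questions left open in the original paper.

## 1. Previous results and contribution

Erreygers and De Bock [1] study the set $\mathbb P_\Lambda$ of all counting processes consistent with a rate interval $\Lambda=[\underline\lambda,\overline\lambda]$. These processes are finitely additive and need not be Markov. The main theorem of [1], Theorem 15, concerns bounded $g$. It says that the lower expectation of $g(X_s)$, given a history ending with $X_t=x$, is $e^{(s-t)\underline Q}g(x)$, where
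$$\underline Qg(x)=\min_{\lambda\in\Lambda}\lambda\,(g(x+1)-g(x)).\tag{1}$$
Their Theorem 19 extends this to unbounded functions under a growth condition. They present these results as a first step towards countable state spaces. They also ask about functions of several time points, and whether a rate interval can be derived from axioms.

The strongest related results that I know of are the following.

- For finite state spaces the identity is due to Krak, De Bock and Siebes [2]. That theory is extended to measurable path functionals in [3].
- On countable spaces, Erreygers [5] constructs $e^{\tau\underline Q}$ for every *bounded* rate operator. Nendel [6] and Erreygers [4] construct sublinear expectations from semigroups, and [7] gives a game-theoretic imprecise Poisson process. These constructions do not start from the set of all consistent processes.
- Control theory treats unbounded rates under Lyapunov conditions [8], and through minimal solutions when explosion is possible [9]. There one optimises over countably additive processes that are built from intensities and stopped at explosion.

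To my knowledge, the envelope of *all consistent processes* was known only for finite state spaces and for the operator (1). Theorem 1 determines it for every lower rate operator. The answer can differ from the operator exponential even when the rates are bounded.

The proofs use classical ideas: truncation and minimal solutions (Feller, Reuter [10]), and the verification argument of control theory. Theorem 3 is a nonlinear version of the criteria of Reuter [10] and of Chen and Spieksma [11]. Theorem 5(b) follows Khintchine's argument [13]; compare [12] for sublinear Lévy processes.

## 2. Setting and results

**Paths.** Let $S$ be a countable set with a preorder $\preceq$ and a distinguished state $x_\circ$. Let $\Omega$ be a set of nondecreasing paths $[0,\infty)\to S$ that realises every nondecreasing tuple of states at every finite set of times. Write $X_t$ for the state at time $t$. The two main cases are:

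- *unrestricted paths*, where $x\preceq y$ for all $x,y$;
- *counting paths*, where $S=\mathbb Z_{\ge0}$ has its usual order and $x_\circ=0$, as in [1].

A *history* is a nonempty event $H=\{X_{t_1}=x_1,\dots,X_{t_k}=x_k\}$ with $t_1<\dots<t_k$. It *ends at* $(t_k,x_k)$.

**Processes.** A *full conditional probability* assigns to each nonempty $C\subseteq\Omega$ a finitely additive probability $P(\cdot\mid C)$ on all subsets of $\Omega$, such that $P(C\mid C)=1$ and
$$P(A\cap D\mid C)=P(A\mid C\cap D)P(D\mid C)\quad\text{whenever }C\cap D\neq\emptyset .$$
A *process* is a full conditional probability with $P(X_0=x_\circ\mid\Omega)=1$. The coherent conditional probabilities of [1] are by definition restrictions of full ones, so this convention changes no lower expectation.

For bounded $\phi$, let $E_P(\phi\mid C)$ be the integral of $\phi$. For $\phi$ bounded below, put $E_P(\phi\mid C)=\sup_ME_P(\phi\wedge M\mid C)$, which agrees with [1]. By Tychonoff's theorem, the full conditional probabilities form a compact set under pointwise convergence. The map $P\mapsto E_P(\phi\mid C)$ is continuous for bounded $\phi$.

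**Rates.** Let $B$ be the space of bounded functions on $S$, with the supremum norm. A *lower rate operator* is a superadditive, positively homogeneous map $\underline Q:B\to\mathbb R^S$ such that $\underline Qg(x)\ge0$ whenever $g(y)\ge g(x)$ for all $y\succeq x$. Put
$$\overline Qg=-\underline Q(-g),\qquad c(x)=-\underline Q1_{\{x\}}(x).$$
The function $c$ may grow arbitrarily fast.

By Hahn–Banach, $\underline Q(\cdot)(x)$ is the minimum of the linear functionals that dominate it. Each of these annihilates constants and functions that vanish on $\{y:y\succeq x\}$. Each is also nonnegative on nonnegative functions that vanish at $x$. Hence
$$\underline Qg(x)=\min_{q\in\mathcal R_x}\int (g-g(x))\,dq.\tag{2}$$
Here $\mathcal R_x$ is a set of finitely additive nonnegative measures carried by $\{y\succeq x:y\ne x\}$, each of mass at most $c(x)$. It is compact under setwise convergence.

We call $\underline Q$ *tight* if, for each $x$, $\overline Q1_{S\setminus K}(x)\to0$ as the finite set $K$ increases to $S$. This holds, for instance, if each state can jump to only finitely many states. For a tight operator all the measures $q$ are countably additive, and $\underline Q(\cdot)(x)$ is continuous under bounded pointwise convergence.

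**Consistency.** A process $P$ is *consistent* if the following holds. Take any $g\in B$ and any history $H\cap\{X_r=x\}$, where $H$ is $\Omega$ or a history ending before time $r$. Then, as $h\downarrow0$,
$$E_P(g(X_b)\mid H,X_a=x)\ge g(x)+h\,\underline Qg(x)-o(h),\tag{3}$$
both for $(a,b)=(r,r+h)$ and, if $r>0$, for $(a,b)=(r-h,r)$. No uniformity is required.

Let $\mathbb P$ be the set of consistent processes. Let $\underline E$ and $\overline E$ be the infimum and supremum of $E_P$ over $\mathbb P$.

For the operator (1) on counting paths, $\mathbb P=\mathbb P_\Lambda$. Indeed, (3) for $g=\pm1_{\{x+1\}}$ and $g=-1_{\ge x+2}$ gives the rate bounds and the orderliness condition of [1]. Conversely, these conditions imply (3) for all $g\in B$.

**Truncation.** For $g\in B$ put
$$g_\flat(x)=\inf_{y\succeq x}g(y).$$
For finite $F\subseteq S$, let $T^F_\tau g=v_\tau$ be the solution of
$$\dot v_\tau=\underline Qv_\tau\ \text{ and }\ v_0=g\ \text{ on }F,\qquad v_\tau=g_\flat\ \text{ off }F.\tag{4}$$
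This is a finite system with Lipschitz right-hand side. Define
$$T_\tau g=\sup_FT^F_\tau g,\qquad \eta^F_\tau=-T_\tau^F(-1_{S\setminus F}),\qquad\eta_\tau=\inf_F\eta^F_\tau .$$

In all statements below, $H$ is any history ending at $(t,x)$, and $s\ge t$.

**Theorem 1.** *For every lower rate operator, $\mathbb P$ is nonempty and*
$$\underline E(g(X_s)\mid H)=T_{s-t}g(x)\qquad\text{for all }g\in B.$$
*The approximations $T^F_\tau g$ increase with $F$, and*
$$0\le T_\tau g-T^F_\tau g\le(\sup g-\inf g)\,\eta^F_\tau .$$

*Example 1.* Let $\underline Qg(x)=\lambda_x(g(x+1)-g(x))$ with $\sum_x1/\lambda_x<\infty$. Let $Z$ be the corresponding birth chain, with explosion time $\zeta$. For counting paths, solving (4) gives
$$T_\tau g(x)=\mathrm E_x[g(Z_\tau);\tau<\zeta]+\mathrm P_x(\zeta\le\tau)\liminf_{y\to\infty}g(y).$$
For unrestricted paths, $\inf g$ replaces $\liminf g$.

*Example 2.* On $\mathbb Z_{\ge0}$ with unrestricted paths, let $\underline Qg(0)=\liminf g-g(0)$ and $\underline Qg(x)=0$ for $x>0$. This operator is bounded but not tight. For $g=1-1_{\{1\}}$ we have $e^{\tau\underline Q}g(0)=1$, whereas $T_\tau g(0)=e^{-\tau}$.

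A *solution with initial value $g$* is a family $(v_\tau)_{\tau\ge0}$ in $B$, bounded on bounded time intervals and $C^1$ in each coordinate, with $v_0=g$ and $\dot v=\underline Qv$ on all of $S$.

**Theorem 2.** *Let $\underline Q$ be tight.*

(a) *$(T_\tau g)$ is the smallest solution with initial value $g$ that stays above $g_\flat$.*

(b) *$\mathbb P$ is compact. For given $g\in B$ and $s$, one Markov process in $\mathbb P$ attains $\underline E(g(X_s)\mid H)$ for all $H$ simultaneously.*

(c) *For every $\phi$ bounded below, $\underline E(\phi\mid H)$ is attained and equals $\sup_M\underline E(\phi\wedge M\mid H)$.*

(d) *The largest possible loss of mass is*
$$\max_{P\in\mathbb P}\Big(1-\sum_yP(X_s=y\mid H)\Big)=\eta_{s-t}(x).$$

**Theorem 3.** *For tight $\underline Q$ the following are equivalent.*

1. *$\sum_yP(X_s=y\mid H)=1$ for all $P\in\mathbb P$, $H$ and $s$.*
2. *$\eta=0$.*
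3. *Every $g\in B$ is the initial value of exactly one solution.*
4. *The only bounded $u\ge0$ with $\overline Qu\ge u$ is $u=0$.*
5. *Some $W:S\to[0,\infty)$ with finite sublevel sets satisfies $\int(W-W(x))\,dq\le W(x)$ for all $x$ and $q\in\mathcal R_x$.*

We then call $\underline Q$ *regular*. By condition 3, $T$ is then a semigroup.

A tight operator with $c\le C$ is regular. Indeed, $u\le\overline Qu\le C(\sup u-u)$ forces $u=0$ in condition 4. In this case $T_\tau=e^{\tau\underline Q}$, which recovers [1, Theorem 15].

Birth rates in intervals $[\underline\lambda_x,\overline\lambda_x]$ with $\overline\lambda_x>0$ are regular exactly when $\sum_x1/\overline\lambda_x=\infty$. To see this, use the function $\prod_{y<x}(1+1/\overline\lambda_y)$ in condition 4 or 5.

For several time points, let $t=t_0<\dots<t_n$ and let $f$ be bounded on $S^{n+1}$. Put $f_n^F=f$ and
$$f^F_{k-1}(x_0,\dots,x_{k-1})=\big[T^F_{t_k-t_{k-1}}f^F_k(x_0,\dots,x_{k-1},\cdot)\big](x_{k-1}).$$
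Define $f_k$ by the same recursion with $T$ in place of $T^F$.

**Theorem 4.** *Let $\underline Q$ be tight. Suppose that it is regular, or that every set $\{z:z\preceq y\}$ is finite, as for counting paths. Then*
$$\underline E(f(X_{t_0},\dots,X_{t_n})\mid H)=\sup_Ff_0^F(x).$$
*In the regular case this also equals $f_0(x)$.*

Theorem 2(c) extends this to all $f$ bounded below. For $\mathbb P_\Lambda$, Theorem 4 answers the first question of [1]. The next theorem removes the growth hypothesis from [1, Theorem 19] and answers the second question.

**Theorem 5.** *Consider counting paths.*

(a) *Let $\underline Q$ be given by (1), let $f:S\to\mathbb R$ be bounded below, and put $g_n(y)=f(y\wedge n)$. Then, in $(-\infty,\infty]$,*
$$\underline E(f(X_s)\mid H)=\lim_nT_{s-t}g_n(x),\qquad \overline E(f(X_s)\mid H)=\lim_n-T_{s-t}(-g_n)(x).$$

(b) *Let $\mathcal P$ be a nonempty set of processes. Suppose that for $h>0$ and $g\in B$, the number $\inf_{P\in\mathcal P}E_P(g(X_{t+h})\mid H)$ depends only on $h,g,x$. Call it $L_hg(x)$, and put $\overline L_hg=-L_h(-g)$. Assume:*

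- (L1) $L_hg(x)=L_h[g(x+\cdot)](0)$;
- (L2) $\overline L_h1_{\ge2}(0)=o(h)$;
- (L3) $L_{h+k}=L_hL_k$.

*Then there is a unique compact interval $\Lambda$ such that $L=T$ for the operator (1), and $\mathcal P\subseteq\mathbb P_\Lambda$. Every $\mathbb P_\Lambda$ satisfies these assumptions, and (L3) cannot be dropped.*

## 3. The truncated equations

Three facts follow from (2):

- $|\underline Qu(x)-\underline Qv(x)|\le2c(x)\|u-v\|$;
- $\underline Q(u+v)\le\underline Qu+\overline Qv$;
- if $u-v$ attains its maximum at $x$, then $Qu(x)\le Qv(x)$ for $Q\in\{\underline Q,\overline Q\}$.

**Lemma 6 (comparison).** *Let $Q\in\{\underline Q,\overline Q\}$ and let $F$ be finite. Let $u_\tau,v_\tau\in B$, $0\le\tau\le\sigma$, be Lipschitz in $\tau$ at each point of $F$. Suppose that $\dot u\le Qu$ and $\dot v\ge Qv$ on $F$ for almost every $\tau$. If $u_0\le v_0$, and $u_\tau\le v_\tau$ off $F$ for all $\tau$, then $u\le v$ everywhere.*

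*Proof.* The function $M(\tau)=\max\{0,\max_F(u_\tau-v_\tau)\}$ is Lipschitz and $M(0)=0$. Consider an interior time at which all derivatives exist and the differential inequalities hold. If $M(\tau)=0$, then $\dot M(\tau)=0$. Otherwise $u_\tau-v_\tau$ attains its maximum over $S$ at some $x\in F$, and
$$\dot M(\tau)=\dot u_\tau(x)-\dot v_\tau(x)\le Qu_\tau(x)-Qv_\tau(x)\le0 .$$
So $M=0$. ∎

The function $g_\flat$ is nondecreasing, so $\underline Qg_\flat\ge0$. Comparison gives
$$g_\flat\le T^F_\tau g\le\sup g.\tag{5}$$
It also shows that $T^F_\tau g$ increases with $g$. Applied on the smaller of two nested sets, it shows that $T^F_\tau g$ increases with $F$ and that $\eta^F_\tau\in[0,1]$ decreases with $F$.

Put $\omega=\sup g-\inf g$. The function $v=T^Fg+\omega\eta^F$ satisfies $\dot v\ge\underline Qv$ on $F$ and $v\ge\sup g$ off $F$. Hence $T^{F'}g\le v$ for all finite $F'\supseteq F$. This proves the error bound in Theorem 1.

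From now on, fix nonempty finite sets $F_m\uparrow S$ and put $C_m=1+\max_{F_m}c$.

## 4. The lower bound

**Proposition 7.** *For every $P\in\mathbb P$ and $g\in B$, we have $E_P(g(X_s)\mid H)\ge T_{s-t}g(x)$.*

*Proof.* Fix a finite $F$. For $t\le r\le s$ put
$$w_r=T^F_{s-r}g,\qquad\varphi(r)=E_P(w_r(X_r)\mid H).$$
Only finitely many coordinates of $w_r$ vary, so $r\mapsto w_r$ is $C^1$ in norm. On $F$ we have $\dot w_r=-\underline Qw_r$.

Let $t\le a<b\le s$. On the event $\{X_a\notin F\}$, (5) gives the pathwise inequality
$$w_b(X_b)\ge g_\flat(X_b)\ge g_\flat(X_a)=w_a(X_a).$$
Therefore
$$\varphi(b)-\varphi(a)\ge\sum_{y\in F}P(X_a=y\mid H)\Big[E_P(w_b(X_b)\mid H,X_a=y)-w_a(y)\Big],$$
where terms with an empty conditioning event are omitted.

Fix $r$. For $(a,b)=(r-h,r)$, apply (3) to $w_r$. Each bracket is then at least
$$h\underline Qw_r(y)+h\dot w_r(y)-o(h)=-o(h).$$
For $(a,b)=(r,r+h)$, write $w_b=w_r+h\dot w_r+o(h)$ and apply (3) to both $w_r$ and $\dot w_r$. This gives the same bound. The sum is finite, so both one-sided lower Dini derivatives of $\varphi$ are nonnegative wherever they are defined.

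Let $\varepsilon>0$, $\psi(r)=\varphi(r)+\varepsilon r$ and $r^*=\sup\{r:\psi(r)\ge\psi(t)\}$. The bound on the left derivative gives $\psi(r^*)\ge\psi(t)$. The bound on the right derivative then forces $r^*=s$. Letting $\varepsilon\to0$ and using $w_s\le g$, we get
$$E_P(g(X_s)\mid H)\ge\varphi(s)\ge\varphi(t)=T^F_{s-t}g(x).$$
Take the supremum over $F$. ∎

## 5. Construction of extremal processes

In this section $\underline Q$ is either tight or *polyhedral*. The latter means that (2) holds with finite sets $\mathcal R_x$ of finitely additive measures. In the polyhedral case we also fix numbers $d(x)>0$. Section 6 reduces the general case to the polyhedral one.

### 5.1 Grid chains

Consider indices $i=(m,U)$, where $m\ge1$ and $U$ is a finite set of times, directed by $\le$ and $\subseteq$. For each $i$ choose a grid $0=r_0<\dots<r_N$ that contains $U$ and any finitely many times fixed in advance. Require
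$$h_j:=r_{j+1}-r_j\le\frac1{mC_m^2}.$$

For each nondecreasing tuple $\mathbf y=(y_0,\dots,y_j)$ with $j<N$ and last state $y=y_j$, choose a law for the next state of the form
$$\kappa_{\mathbf y}=\begin{cases}(1-h_jq(S))\,\delta_y+h_jq\quad\text{with }q\in\mathcal R_y,&y\in F_m,\\ \delta_z\quad\text{with }z\succeq y,&y\notin F_m.\end{cases}$$

In the polyhedral case we impose a *holding rule*. Suppose that $y\notin F_m$, and that the last change of state in $\mathbf y$ was from $y_l\in F_m$ to $y_{l+1}=y$. If $r_{j+1}\le r_l+d(y_l)$, then $z$ must equal $y$.

Let $\mathsf E_{\mathbf y}$ denote expectation for the chain continued from $\mathbf y$, defined by iterated integration.

To obtain a process we must also define conditioning on null histories. Fix a strictly positive probability mass function $\nu$ on $S$. Start the chain from $(1-1/m)\delta_{x_\circ}+\nu/m$, and replace each $\kappa_{\mathbf y}$ by
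$$(1-h_j/m)\,\kappa_{\mathbf y}+(h_j/m)\,\nu(\,\cdot\mid\{z:z\succeq y\}).$$
Choose a path in $\Omega$ through each nondecreasing tuple on the grid. The perturbed chain then induces a finitely additive probability $\mu_i$ on all subsets of $\Omega$. Every history with times on the grid has positive $\mu_i$-mass.

Well-order $\Omega$, and set
$$P_i(A\mid C)=\begin{cases}\mu_i(A\cap C)/\mu_i(C),&\mu_i(C)>0,\\ 1_A(\min C),&\mu_i(C)=0.\end{cases}$$
This is a full conditional probability. Each line satisfies the product rule, and if $\mu_i(C)>0=\mu_i(C\cap D)$, both sides of the rule vanish. Let $P$ be a cluster point of the net $(P_i)$. It is a process.

We will use the following **transfer principle**. Let $H$ end at $(a,x)$, and let $\phi$ be a bounded function of the states at finitely many times in $[a,b]$. Suppose that
$$\mathsf E_{\mathbf y}\phi\le\alpha+O(1/m),$$
uniformly over all large $i$ and all $\mathbf y$ ending in state $x$ at time $a$. Then $E_P(\phi\mid H)\le\alpha$. The analogous statement holds for lower bounds.

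Indeed, perturbing the kernels one step at a time changes $\mathsf E_{\mathbf y}\phi$ by at most $2\|\phi\|(b-a)/m$ in total. For large $i$, $E_{P_i}(\phi\mid H)$ is an average of these perturbed expectations.

### 5.2 Consistency

For finite $K\ni x$ put
$$c_K=\max_Kc,\qquad\theta_K(x)=\sup_{q\in\mathcal R_x}\sum_{y\notin K}q(\{y\}).$$
In both the tight and the polyhedral case, $\theta_K(x)\to0$ as $K\uparrow S$.

**Lemma 8.** *Let $P$ be constructed as above, let $H$ end at $(a,x)$, and let $h=b-a>0$. In the polyhedral case assume $h\le d(x)$. Then, for all $g\in B$ and all finite $K\ni x$,*
$$E_P(g(X_b)\mid H)\ge g(x)+h\underline Qg(x)-4\|g\|\big(\theta_K(x)h+c_K^2h^2\big).\tag{6}$$
*Consequently $P$ is consistent.*

*Proof.* Take $i$ so large that $K\subseteq F_m$ and $a,b$ are grid times. Continue the unperturbed chain from a tuple $\mathbf y$ ending in state $x$ at time $a$. Let $Y$ be the first state other than $x$ visited in $(a,b]$, with $Y=x$ if there is none.

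For each step $j$ within $[a,b]$, let $p_j$ be the probability that the chain has not moved by time $r_j$. Let $q_j$ be the measure used at that step in this event. Then $1-c_Kh\le p_j\le1$, so
$$\mathsf E_{\mathbf y}g(Y)-g(x)=\sum_jp_jh_j\int(g-g(x))\,dq_j\ge h\underline Qg(x)-2\|g\|c_K^2h^2.$$

We now bound the probability that $X_b\ne Y$.

- The event $\{Y\in K,\ X_b\neq Y\}$ requires two moves from states of $K$. Its probability is at most $c_K^2h^2$.
- In the tight case, $\{Y\notin K\}$ has probability at most $\theta_K(x)h$.
- In the polyhedral case, $\{Y\in F_m\setminus K\}$ has probability at most $\theta_K(x)h$. If $Y\notin F_m$, the holding rule gives $X_b=Y$.

So $X_b\ne Y$ has probability at most $\theta_K(x)h+c_K^2h^2$. The transfer principle gives (6). Dividing by $h$, and letting first $h\downarrow0$ and then $K\uparrow S$, gives (3). ∎

### 5.3 Choice of the kernels

Fix $g\in B$ and a grid time $s>0$. Put $w_r=T^{F_m}_{s-r}g$. At steps with $r_{j+1}\le s$, choose the kernels as follows.

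- If $y\in F_m$, take $q\in\mathcal R_y$ attaining $\underline Qw_{r_{j+1}}(y)$.
- If $y\notin F_m$ and $r_{j+1}<s$, take $z=y$.
- If $y\notin F_m$ and $r_{j+1}=s$, take $z\succeq y$ with $g(z)\le g_\flat(y)+1/m$, unless the holding rule applies.

After time $s$, use a fixed $q\in\mathcal R_y$ for $y\in F_m$, and $z=y$ for $y\notin F_m$.

By (4) and (5), $\|w_r-w_{r'}\|\le2C_m\|g\||r-r'|$. Hence, for $y\in F_m$,
$$\int w_{r_{j+1}}\,d\kappa_{\mathbf y}=w_{r_{j+1}}(y)+h_j\underline Qw_{r_{j+1}}(y)\le w_{r_j}(y)+2C_m^2\|g\|h_j^2 .$$
The last term is at most $2\|g\|h_j/m$. For $y\notin F_m$ and $r_{j+1}<s$, the integral equals $w_{r_j}(y)$.

At the step ending at $s$ we integrate $g$ instead of $w_s$. For $y\in F_m$ this costs at most a further $2\|g\|/m$, because $g=w_s$ on $F_m$ and $\kappa_{\mathbf y}(S\setminus F_m)\le1/m$. For $y\notin F_m$ we have $g(z)\le w_{r_j}(y)+1/m$, unless the holding rule applies.

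Sum these estimates. For every grid time $t<s$ and every $\mathbf y$ ending in state $x$ at time $t$,
$$\mathsf E_{\mathbf y}g(X_s)\le T^{F_m}_{s-t}g(x)+\frac{1+2\|g\|(s-t+1)}m+2\|g\|\pi.\tag{7}$$
Here $\pi$ is the probability that the holding rule applies at the step ending at $s$.

**Tight case.** Here $\pi=0$. The transfer principle and Proposition 7 give
$$E_P(g(X_s)\mid H)=T_{s-t}g(x)\quad\text{for all }H\text{ and }t\le s.\tag{8}$$
The case $t=s$ is trivial. The kernels are countably additive and can be chosen to depend only on $j$ and $y$. So $P_i(A\mid H)=P_i(A\mid X_t=x)$ for large $i$, whenever $A$ depends on finitely many times $\ge t$. This identity passes to $P$, which is therefore Markov.

**Polyhedral case.** Given $t<s$ and $\varepsilon>0$, choose $0<d(y)<s-t$ with $\sum_yc(y)d(y)\le\varepsilon$. The holding rule applies at the last step only if the chain left some $y\in F_m$ during a step contained in $[s-d(y),s]$. Thus $\pi\le\sum_yc(y)d(y)\le\varepsilon$, and
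$$E_P(g(X_s)\mid H)\le T_{s-t}g(x)+2\|g\|\varepsilon .$$

With Proposition 7, this proves Theorem 1 for tight and for polyhedral operators.

## 6. Proof of Theorem 1 in general

**Lemma 9.** *Let $\underline Q$ be any lower rate operator, $g\in B$ and $\sigma,\varepsilon>0$. There are nonempty finite sets $\mathcal R'_x\subseteq\mathcal R_x$ such that the associated operators $\underline Q'$ and $T'$ satisfy $T'_\sigma g\le T_\sigma g+\varepsilon$.*

*Proof.* Write $v^m_\tau=T^{F_m}_\tau g$ and $v_\tau=T_\tau g$. For $y\in F_m$ we have $|\dot v^m(y)|\le2c(y)\|g\|$, so each coordinate of $v$ is Lipschitz.

Fix $x$. For $q\in\mathcal R_x$ define
$$A_q(\tau)=\int(g_\flat-v_\tau(x))\,dq+\sum_yq(\{y\})\big(v_\tau(y)-g_\flat(y)\big),$$
and put $A=\inf_qA_q$. The terms of the sum are nonnegative. The functions $A_q$ are continuous and uniformly bounded on $[0,\sigma]$. Since $C[0,\sigma]$ is separable, $A$ is the infimum of countably many of them.

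We claim that
$$A(\tau)\le\liminf_m\dot v^m_\tau(x).$$
Let $q_m$ attain $\underline Qv^m_\tau(x)$. For finite $K$ and large $m$, (5) gives
$$\dot v^m_\tau(x)\ge\int(g_\flat-v^m_\tau(x))\,dq_m+\sum_{y\in K}q_m(\{y\})\big(v^m_\tau(y)-g_\flat(y)\big).$$
Take a subnet along which the left side tends to its lower limit and $q_m$ converges to some $q\in\mathcal R_x$. Pass to the limit, and then let $K\uparrow S$. The right side becomes $A_q(\tau)$, which proves the claim. Fatou's lemma on subintervals now gives $\dot v_\tau(x)\ge A(\tau)$ almost everywhere.

Choose $\varepsilon_x>0$ with $\sum_x\varepsilon_x\le\varepsilon$. By dominated convergence there is a nonempty finite $\mathcal R'_x\subseteq\mathcal R_x$ such that
$$\rho_x:=\min_{q\in\mathcal R'_x}A_q-A\ge0\qquad\text{satisfies}\qquad\int_0^\sigma\rho_x\le\varepsilon_x .$$

Fix a finite $F$. Let $u_\tau$ equal $v_\tau$ on $F$ and $g_\flat$ off $F$. For $x\in F$ and $q\in\mathcal R_x$ we have $\int(u_\tau-u_\tau(x))\,dq\le A_q(\tau)$. Hence
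$$\underline Q'u_\tau(x)\le\dot u_\tau(x)+\rho_x(\tau)\quad\text{almost everywhere}.$$
Lemma 6 for $\underline Q'$ therefore gives
$$T'^F_\tau g\le u_\tau+\sum_{x\in F}\int_0^\tau\rho_x\le v_\tau+\varepsilon\qquad(\tau\le\sigma).$$
Take the supremum over $F$. ∎

Since $\underline Q'\ge\underline Q$, every process consistent with $\underline Q'$ belongs to $\mathbb P$. The polyhedral case shows that $\mathbb P\neq\emptyset$. Taking $\sigma=s-t>0$, it also shows that
$$\underline E(g(X_s)\mid H)\le T'_{s-t}g(x)\le T_{s-t}g(x)+\varepsilon .$$
Together with Proposition 7, this proves Theorem 1. ∎

## 7. Proofs for tight operators

### Proof of Theorem 2

(a) For $x\in F_m$,
$$T^{F_m}_\tau g(x)=g(x)+\int_0^\tau\underline QT^{F_m}_rg(x)\,dr.$$
By tightness and dominated convergence, the same equation holds for $T$. So each coordinate of $T_\tau g$ is continuous. By tightness again, the integrand is continuous. Thus $(T_\tau g)$ is a solution. By Lemma 6, any solution with initial value $g$ that stays above $g_\flat$ dominates every $T^Fg$.

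(b) The Markov minimiser is the process in (8). It satisfies (6). Since it is a minimiser, and $g$ and $s$ were arbitrary, every $P\in\mathbb P$ satisfies all the inequalities (6). Conversely, these inequalities imply consistency. They are closed conditions on $P$, so $\mathbb P$ is compact.

(c) For every increasing sequence of bounded functions $\phi_m$,
$$\min_{P\in\mathbb P}\sup_mE_P(\phi_m\mid H)=\sup_m\underline E(\phi_m\mid H).\tag{9}$$
To see this, let $\alpha$ be the right side. The sets $\{P\in\mathbb P:E_P(\phi_m\mid H)\le\alpha\}$ are nonempty, compact and nested, so they have a common point. The reverse inequality is immediate. Now take $\phi_m=\phi\wedge m$.

(d) For $l\ge m$, monotonicity gives
$$-\eta^{F_m}_\tau\le T^{F_l}_\tau(-1_{S\setminus F_m})\le-\eta_\tau^{F_l}.$$
Hence $\sup_mT_\tau(-1_{S\setminus F_m})=-\eta_\tau$. Apply (9) to $\phi_m=-1_{S\setminus F_m}(X_s)$. ∎

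### Proof of Theorem 3

*1 ⇔ 2.* This is Theorem 2(d).

*2 ⇒ 3.* Let $u,v$ be solutions with the same initial value, and suppose $|u-v|\le M$ on $[0,\sigma]$. Comparison gives $u\le v+M\eta^F$ there for every $F$. So $u\le v$, and by symmetry $u=v$.

*3 ⇒ 2.* The limit argument in Theorem 2(a) shows that $-\eta$ is a solution with initial value $0$.

*2 ⇒ 4.* Scale $u$ so that $u\le1$. On $[0,\sigma]$ compare $e^{\tau-\sigma}u-e^{-\sigma}$ with $\eta^F_\tau$, using $\overline Q$. This gives $u-e^{-\sigma}\le\eta_\sigma=0$. Let $\sigma\to\infty$.

*4 ⇒ 5.* Consider the functions $u:S\to[0,1]$ that equal $1$ off $F_m$. Replacing $u$ on $F_m$ by $(C_mu+\overline Qu)/(C_m+1)$ maps this finite-dimensional cube continuously into itself. By Brouwer's theorem there is a fixed point $u_m$. It satisfies $\overline Qu_m=u_m$ on $F_m$, and $\overline Qu_m\le0\le u_m$ elsewhere.

Some subsequence of $(u_m)$ converges pointwise. By tightness its limit solves $\overline Qu=u$, so it is $0$. Choose a further subsequence for which $W=\sum_ku_{m_k}$ is finite everywhere. Then $W\ge k$ off $F_{m_k}$. Summing the inequalities $\int(u_{m_k}-u_{m_k}(x))\,dq\le u_{m_k}(x)$ gives condition 5.

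*5 ⇒ 2.* For $M>0$ we have $\overline Q(W\wedge M)\le W\wedge M$. With $F=\{W<M\}$, comparison gives $\eta^F_\tau\le e^\tau(W\wedge M)/M$. Let $M\to\infty$. ∎

### Proof of Theorem 4

On each interval $[t_{k-1},t_k]$, use the kernels of Section 5.3 with
$$s=t_k,\qquad g=f_k^{F_m}(X_{t_0},\dots,X_{t_{k-1}},\cdot).$$
Use any admissible kernels elsewhere. All these functions $g$ have norm at most $\|f\|$. Applying (7) on each interval bounds the grid expectation of $f$ by $f_0^{F_m}(x)+O(1/m)$. Lemma 8 and the transfer principle give
$$\underline E(f\mid H)\le\sup_Ff_0^F(x)\le f_0(x).$$

For the reverse inequalities, fix $P\in\mathbb P$. Regard $f_k^F$ and $f_k$ as functions of $X_{t_0},\dots,X_{t_k}$.

Suppose first that all sets $\{z:z\preceq y\}$ are finite. Then $H\cap\{X_{t_{k-1}}\in F\}$ is a finite disjoint union of histories that specify $X_{t_0},\dots,X_{t_{k-1}}$. Given any one of them, $f^F_k-f^F_{k-1}$ has nonnegative expectation by Proposition 7. On $\{X_{t_{k-1}}\notin F\}$ this difference is nonnegative pathwise, by (4). Summing over $k$ gives $E_P(f\mid H)\ge f_0^F(x)$.

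Suppose instead that $\underline Q$ is regular. By Theorem 3, given $H$, finitely many values of $(X_{t_0},\dots,X_{t_{k-1}})$ carry probability arbitrarily close to $1$. Given each value, the bounded function $f_k-f_{k-1}$ has nonnegative expectation by Proposition 7. Hence $E_P(f_k-f_{k-1}\mid H)\ge0$. Summing over $k$ gives $E_P(f\mid H)\ge f_0(x)$. ∎

## 8. Proof of Theorem 5

**(a)** We may assume $f\ge0$. Put $\tau=s-t$, and suppress the conditioning on $H$. We first show that
$$P(X_s\ge n)\le e^{\overline\lambda\tau}P(X_s=n)\qquad(P\in\mathbb P_\Lambda,\ n\ge x).\tag{10}$$
Let
$$u_r=e^{-\overline\lambda r}1_{\{n\}}-e^{-\overline\lambda\tau}1_{\ge n},\qquad0\le r\le\tau .$$
On $F=\{0,\dots,n\}$ we have $\dot u\le\underline Qu$, with equality at $n$. Off $F$ we have $u_r=(u_0)_\flat$. Proposition 7 and comparison give $E_Pu_0(X_s)\ge u_\tau(x)=0$, which is (10).

By regularity, $E_Pf(X_s)=\sum_yf(y)P(X_s=y)$. Moreover,
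$$f1_{\le n}\le g_n\le f+f(n)1_{\ge n}.$$
The left inequality and (9) give $\liminf_n\underline Eg_n(X_s)\ge\underline Ef(X_s)$. Exchanging two suprema gives the same statement for $\overline E$. It remains to bound the upper limits when the corresponding expectation of $f$ is finite.

If $\underline Ef(X_s)<\infty$, let $P$ attain it. Then $f(n)P(X_s=n)\to0$, so $f(n)P(X_s\ge n)\to0$ by (10). Hence $\limsup_n\underline Eg_n(X_s)\le\underline Ef(X_s)$.

If $\overline Ef(X_s)<\infty$, let $P^+\in\mathbb P_\Lambda$ be the Poisson process with rate $\overline\lambda$. By [1, Proposition 16], it maximises $P(X_s\ge n)$ over $\mathbb P_\Lambda$ for every $n$. Therefore
$$\sup_Pf(n)P(X_s\ge n)\le e^{\overline\lambda\tau}f(n)P^+(X_s=n)\to0 .$$
Hence $\limsup_n\overline Eg_n(X_s)\le\overline Ef(X_s)$.

**(b)** Put $p(h)=L_h1_{\{0\}}(0)$ and $\overline p(h)=\overline L_h1_{\{0\}}(0)$. Paths are nondecreasing, so $L_h1_{\{0\}}=p(h)1_{\{0\}}$, and similarly for $\overline L_h$. By (L3), $p(h+k)=p(h)p(k)$, and the same holds for $\overline p$. Both functions take values in $[0,1]$, so each is either identically zero or an exponential.

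Suppose $p=0$. Then $\overline L_h1_{\ge1}(0)=1$, and (L1) gives $\overline L_h1_{\ge2}\ge1_{\ge1}$. By (L3), $\overline L_{2h}1_{\ge2}(0)=1$ for all $h$, contradicting (L2). Thus
$$p(h)=e^{-\overline\lambda h},\qquad\overline p(h)=e^{-\underline\lambda h},\qquad0\le\underline\lambda\le\overline\lambda<\infty .$$
Let $\underline Q$ be the operator (1) for this interval.

By (L1) and (L2), uniformly in $P\in\mathcal P$, $H$ and $g$,
$$E_P(g(X_{t+h})\mid H)=g(x)+(g(x+1)-g(x))\,P(X_{t+h}>x\mid H)+o(h)\|g\| .$$
The probability on the right has infimum $1-\overline p(h)$ and supremum $1-p(h)$. Hence
$$\|L_hg-g-h\underline Qg\|\le o(h)\|g\|.\tag{11}$$
This implies (3), so $\mathcal P\subseteq\mathbb P_\Lambda$.

The semigroup $T$ also satisfies (11), with error at most $2\overline\lambda^2h^2\|g\|$. Both $L$ and $T$ are nonexpansive. Telescoping over $n$ equal steps gives
$$\|L_\tau g-T_\tau g\|\le n\,o(\tau/n)\|g\|\to0 .$$
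So $L=T$. The interval is unique because $T$ determines $\underline Q$.

Conversely, $\mathbb P_\Lambda$ has $L=T$ by Theorem 1. Conditions (L1) and (L3) follow from uniqueness of solutions, and (L2) follows from (11) for $T$.

Finally, consider all inhomogeneous Poisson processes whose intensity is continuous and positive, with $\int_0^\infty\lambda(r)^3\,dr\le1$. Each defines a process in our sense: perturb the initial state, extend the law from the cylinder events to all subsets of $\Omega$, and take a cluster point as in Section 5.1.

By Hölder's inequality and its case of equality, the possible values of $\int_t^{t+h}\lambda$ are dense in $[0,h^{2/3}]$ for every $t$. So $L$ is well defined and satisfies (L1). It satisfies (L2) because $\overline L_h1_{\ge2}(0)\le h^{4/3}$. But the intensities have no common bound, so this set lies in no $\mathbb P_\Lambda$. Thus (L3) cannot be dropped. ∎
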